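# Finite-size scaling inequalities for dynamic critical phenomena in a vapor-liquid transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the Green-Kubo transport coefficients of a three-dimensional Lennard-Jones fluid at its vapor-liquid critical point, in a periodic box of side $L$. The only unproved input is static finite-size scaling, stated as explicit conditions on equal-time averages. For Newtonian dynamics, the scaling relations of model H hold as inequalities, up to factors $\ln^2L$. In particular, the bulk viscosity, defined as the largest value of its Einstein-Helfand estimator, diverges with exponent at least $1.807$. When arbitrarily weak random collisions conserving energy and momentum are added, we obtain $x_\zeta\ge2.825$ for the zero-frequency bulk viscosity, $x_\lambda\le0.964$ for the thermal conductivity, and $z\ge3$. No hydrodynamic equation, factorization of correlations or fitted background is used.

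## I. Introduction

Transport near a critical point is less firmly understood than thermodynamics. In statics, the correlation length $\xi$, the specific heat $C_V$ and the susceptibility $\chi$ depend on the reduced temperature $\epsilon$ as

$$\xi\sim\epsilon^{-\nu},\qquad C_V\sim\epsilon^{-\alpha},\qquad\chi\sim\epsilon^{-\gamma}.\tag{1}$$

A fluid with short-range forces has the Ising exponents [1]

$$\nu\simeq0.62997,\quad\gamma/\nu\simeq1.9637,\quad\alpha/\nu\simeq0.1747,\quad2-\alpha=3\nu.\tag{2}$$

For the bulk viscosity, shear viscosity, thermal conductivity and relaxation time one writes

$$\zeta\sim\xi^{x_\zeta},\qquad\eta\sim\xi^{x_\eta},\qquad\lambda\sim\xi^{x_\lambda},\qquad\tau\sim\xi^z.\tag{3}$$

Mode-coupling and renormalization group theories of the fluid universality class, model H, predict [2–5]

$$x_\zeta=z-\alpha/\nu,\qquad x_\eta=z-3,\qquad x_\lambda+x_\eta=\gamma/\nu-1.\tag{4}$$

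These theories either postulate coarse-grained Langevin equations or approximate the correlations of products of slow modes.

Midya and Das [6] tested the predictions $x_\zeta\simeq2.89$ and $x_\lambda\simeq0.90$ in a Lennard-Jones (LJ) fluid, following related work on a binary mixture [7]. Using molecular dynamics, finite-size scaling (FSS) and fitted backgrounds, they found agreement to about 5%. Since then, simulations of stochastic model H have given $z=3.013(58)$ [8], and a truncated functional renormalization group has given $z\simeq3.06$ together with scaling functions [9]. The measured shear exponent is $x_\eta=0.0690(6)$ [10]. None of these estimates shows that the particle dynamics must produce a divergence.

Exact inequalities are known in other settings. They include bounds on critical slowing down in kinetic Ising models [11], Mazur's bound from conserved quantities [12], and bounds on diffusion from quadratic charges, due to Prosen [13] and Doyon [14]. Doyon's work is the closest to ours. It treats mainly one-dimensional systems with finite susceptibilities, and its exponent bounds assume clustering of time-dependent three-point functions.

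In this work we make no assumption on any time-dependent correlation. For the model of Ref. [6], we show that static FSS implies a finite-size version of each relation in Eq. (4), with "$=$" replaced by "$\ge$". We then obtain bounds on individual exponents. The choice of slow modes is that of Kadanoff and Swift [2]. The new step is to use Lipschitz functions of these modes in place of their products. The relaxation of such functions is controlled exactly by two-point functions, so no factorization is needed. To our knowledge, such bounds have not been obtained before for a critical fluid.

Section II defines the model and proves a general inequality. Section III contains the results, first for statics and then for dynamics. Section IV summarizes them and states their limits.

## II. Model and Methods

We consider $N$ particles of unit mass in a periodic cube of volume $V=L^3$, with $k_B=1$. As in Ref. [6], the LJ potential is cut at $r_c=2.5$ and shifted so that both potential and force are continuous. Let $U_{ij}$ be the pair energy, $\mathbf F_{ij}$ the force on $i$ due to $j$, and $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$. The energy, virial and stress of a particle are

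$$e_i=\tfrac12v_i^2+\tfrac12\sum_jU_{ij},\quad w_i=\tfrac12\sum_j\mathbf r_{ij}\otimes\mathbf F_{ij},\quad\sigma_i=\mathbf v_i\otimes\mathbf v_i+w_i.\tag{5}$$

The Hamiltonian is $H=\sum_ie_i$, and the total momentum is zero.

We write $\langle\cdot\rangle$ for the microcanonical average at $H=E$, with $\|f\|^2=\langle f^2\rangle$, and $\langle\cdot\rangle_<$ for the uniform average over $H\le E$. If $\Omega(E)$ is the phase volume of the latter region, the temperature is $T=\Omega/\Omega'$. As $L\to\infty$, $E/N$ stays bounded, while $N/V$ and $T$ stay between positive constants. The letters $c$ and $C$ denote positive constants independent of $L$, and all estimates are for large $L$.

The pressure is $P=\langle\sum_i\operatorname{tr}\sigma_i\rangle/3V$, and the enthalpy per particle is $h=(E+PV)/N$. By cubic symmetry, the tensor

$$\Theta_i=(e_i-h)\mathbb 1+\sigma_i$$

has zero mean.

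Given the positions and the kinetic energy, the velocities in either ensemble are uniform on a sphere in a space of dimension $3N-3$. Its squared radius is at most $CN$, because the potential energy is bounded below by $-CN$ [15]. Let $\mathbb E_v$ be the average over this sphere. We use the Poincaré inequality

$$\mathbb E_vf^2\le C\,\mathbb E_v\sum_i|\partial f/\partial\mathbf v_i|^2\qquad\text{if }\mathbb E_vf=0,\tag{6}$$

and, for polynomials of degree at most three in the velocities, the dimension-independent bound [16]

$$\mathbb E_vf^4\le C(\mathbb E_vf^2)^2.\tag{7}$$

The Green-Kubo (GK) currents are

$$I_\zeta=\tfrac13\sum_i\operatorname{tr}\sigma_i-PV,\quad I_\eta=\sum_i\sigma_i^{xy},\quad I_\lambda=\sum_i\big[(e_i-h)\mathbf v_i+w_i\mathbf v_i\big]^z.\tag{8}$$

With $\mathbf k=(2\pi/L)(1,1,0)$ and $\phi_i=\cos(\mathbf k\cdot\mathbf r_i)$, the heat mode and the transverse momentum mode are

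$$q=\sum_i(e_i-h)\phi_i,\qquad g=\sum_iv_i^z\phi_i.\tag{9}$$

For observables $I$ and $Q$, define

$$\mathcal K[I]=\sup_{t>0}\frac1{2t}\Big\|\int_0^tI(s)\,ds\Big\|^2,\qquad\mathcal D[Q]=\sup_{t>0}\frac{\|Q(t)-Q(0)\|^2}{2t}.\tag{10}$$

The transport coefficients, in Einstein-Helfand form [17], are

$$\zeta=\frac{\mathcal K[I_\zeta]}{TV},\quad\eta=\frac{\mathcal K[I_\eta]}{TV},\quad\lambda=\frac{\mathcal K[I_\lambda]}{T^2V},\quad\lambda_k=\frac{2\mathcal D[q]}{k^2T^2V},\quad\eta_k=\frac{2\mathcal D[g]}{k^2TV}.\tag{11}$$

The last two are the conductivity and the shear viscosity at wave vector $\mathbf k$.

The expression maximized in $\mathcal K$ is the time average of the running GK integral. Thus $\mathcal K$ equals the usual plateau value whenever that integral approaches its plateau without overshooting. An infinite coefficient satisfies our lower bounds trivially. We also set $\tau=\langle q^2\rangle/\mathcal D[q]$, which is the decay time when the autocorrelation of $q$ is exponential.

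Our main tool is the following inequality. *Take any stationary, mean-square continuous dynamics with $\mathcal K[I]$ and $\mathcal D[Q]$ finite. If $r=|\langle IQ\rangle|/(\|I\|\|Q\|)>0$, then*

$$\mathcal K[I]\,\mathcal D[Q]\ge\frac{\langle IQ\rangle^2}{[10+4\log_2(1/r)]^2}.\tag{12}$$

To prove it, let $\mathcal U_t$ be the unitary time shift on square-integrable functions of the trajectory, and put $A_t=t^{-1}\int_0^t\mathcal U_s\,ds$. By definition,

$$\|A_tI\|^2\le2\mathcal K/t,\qquad\|(1-\mathcal U_{\pm t})Q\|^2\le2\mathcal Dt.$$

Set $t_m=2^m\mathcal K/\|I\|^2$. Since $A_t-A_{2t}=\frac12(1-\mathcal U_t)A_t$, we have

$$I=(1-A_{t_0})I+\tfrac12\sum_{m=0}^{n-1}(1-\mathcal U_{t_m})A_{t_m}I+A_{t_n}I.$$

Take the scalar product with $Q$, and move the factors $1-A$ and $1-\mathcal U$ onto $Q$. The first term is at most $\frac23\|I\|\sqrt{2\mathcal Dt_0}\le\sqrt{\mathcal K\mathcal D}$ in modulus. Each term of the sum, including its factor $\frac12$, is also at most $\sqrt{\mathcal K\mathcal D}$. The last term is at most $2^{(1-n)/2}\|I\|\|Q\|$, which does not exceed $|\langle IQ\rangle|/2$ for $n=\lceil3+2\log_2(1/r)\rceil$. Hence $|\langle IQ\rangle|\le2(n+1)\sqrt{\mathcal K\mathcal D}$, and Eq. (12) follows.

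## III. Results

### A. Static Behavior

Even the existence of the LJ critical point has not been proved, so criticality must enter as a hypothesis. Define

$$M^2=VL^{\gamma/\nu},\qquad Q=\sqrt{M^2+q^2}.\tag{13}$$

Thus $Q$ is a smoothed amplitude of the heat mode. As a function of $q$, it satisfies $|Q'|\le1$ and $|Q''|\le1/M$.

We need the response of $Q$ to a strain $\mathbf r\to(\mathbb 1+s\varepsilon)\mathbf r$ of the box. The strain is adiabatic, meaning that $\Omega$ is fixed. The numbers $h$ and $M$ are also fixed, and $\mathbf k$ follows the reciprocal lattice. Let

$$G=M^{-1}\frac{d\langle Q\rangle_<}{ds}\Big|_{s=0}.$$

We write $G_\zeta$ for the dilation $\varepsilon=\mathbb 1/3$ and $G_\eta$ for the shear $\varepsilon=\hat{\mathbf x}\otimes\hat{\mathbf y}$.

We assume that the sequence of states satisfies the following equal-time conditions, with the exponents of Eq. (2).

**(S1)** For $\omega_i=\sum_j(|U_{ij}|+|\mathbf F_{ij}|)$, both $\langle\omega_i^2\rangle$ and $\langle\omega_i^2\rangle_<$ are bounded.

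**(S2)** $cM^2\le\langle q^2\rangle\le CM^2$ and $\langle|q|\rangle_<\ge cM$.

**(S3)** $\langle|\sum_i\phi_i\sigma_i|\rangle_<$ and $\langle|\sum_i\Theta_i|\rangle_<$ are $o(M)$.

**(S4)** $|G_\zeta|\ge cL^{(1-\alpha)/\nu}$ and $|G_\eta|\ge c$.

**(S5)** For every cube $B$ of side $\ell\in[1,L]$, containing $N_B$ particles, and for $\varphi=1$ or $\varphi=\sin(\mathbf k\cdot\mathbf r)$,

$$\Big\langle N_B^{-1}\Big|\sum_{i\in B}\varphi(\mathbf r_i)\Theta_i\Big|^2\Big\rangle\le C\ell^{\gamma/\nu}.$$

Empty cubes contribute zero in (S5), which is used only in Sec. III C.

These conditions express standard FSS [18,19]. Condition (S1) says that local quantities have finite fluctuations. Condition (S2) says that heat density couples to the order parameter, and (S5) that block variables fluctuate no more strongly than the order parameter. The sums in (S3) are expected to be only $O(\sqrt V)$, since instantaneous elastic moduli stay finite at the critical point.

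For (S4), recall that microcanonical FSS makes $\langle Q\rangle_</M$ a function of the box shape and of two scaled densities. The energy-like density is scaled by $L^{(1-\alpha)/\nu}$ [19], and an adiabatic compression changes it at first order. A shear changes $|\mathbf k|$ at first order. Condition (S4) states that the corresponding derivatives of the scaling function do not vanish.

We now calculate the overlaps needed in Eq. (12), beginning with the viscosities. Implement the strain by the canonical map $\mathbf r\to(\mathbb 1+s\varepsilon)\mathbf r$, $\mathbf v\to(\mathbb 1+s\varepsilon)^{-\mathsf T}\mathbf v$. It leaves $\phi_i$ unchanged and gives $\partial_se_i=-\varepsilon:\sigma_i$ at $s=0$. Therefore

$$\frac d{ds}\int_{H\le E}Q=\Omega'\Big\langle\Big(\frac{dE}{ds}+\sum_i\varepsilon:\sigma_i\Big)Q\Big\rangle-\Omega\Big\langle Q'\sum_i\phi_i\,\varepsilon:\sigma_i\Big\rangle_<.$$

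The same formula with $Q$ replaced by $1$ shows that fixed $\Omega$ means $dE/ds=-\langle\sum_i\varepsilon:\sigma_i\rangle$. For $X=\zeta$ or $\eta$ we thus have the identity

$$\langle I_XQ\rangle=TMG_X+T\Big\langle Q'\sum_i\phi_i\,\varepsilon:\sigma_i\Big\rangle_<.\tag{14}$$

The last term is $o(M)$ by (S3). Using (S4) and $2(1-\alpha)/\nu=3-\alpha/\nu$, we find

$$\langle I_\zeta Q\rangle^2\ge cM^2L^{3-\alpha/\nu},\qquad\langle I_\eta Q\rangle^2\ge cM^2.\tag{15}$$

For the heat current, mode-coupling theory uses the product $qg$. We use instead

$$W=\frac{ab}{\varrho},\qquad a=\frac qM,\quad b=\frac g{\sqrt N},\quad\varrho=\sqrt{a^2+b^2}.\tag{16}$$

Its derivatives are $W_a=b^3/\varrho^3$ and $W_b=a^3/\varrho^3$, so $W$ has Lipschitz constant one in $(a,b)$.

Put $\mathbf Y_i=[(e_i-h)\mathbb 1+w_i]\hat{\mathbf z}$, and let an overbar denote the mean over particles. Since the total momentum vanishes, $I_\lambda=\sum_i\mathbf v_i\cdot(\mathbf Y_i-\bar{\mathbf Y})$. The vector field $(\mathbf Y_i-\bar{\mathbf Y})_i$ is tangent to the zero-momentum velocity space, and its divergence there is $(1-1/N)\sum_iv_i^z=0$. The divergence theorem on the velocity ball $H\le E$ then gives

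$$\langle I_\lambda W\rangle=T\Big\langle W_b\frac{q+Z_1}{\sqrt N}+W_a\frac{Z_2}M\Big\rangle_<,\tag{17}$$

where

$$Z_1=\sum_i\phi_i\sigma_i^{zz}-\bar\phi\sum_i\Theta_i^{zz}-\sum_i(\phi_i-\bar\phi)(v_i^z)^2,\qquad Z_2=\sum_i\phi_i\,\mathbf v_i\cdot(\mathbf Y_i-\bar{\mathbf Y}).$$

The last sum in $Z_1$ has zero velocity average by permutation symmetry, so it is $O(\sqrt N)$ by Eq. (6). With (S3), this gives $\langle|Z_1|\rangle_<=o(M)$. By (S1) and the Cauchy-Schwarz inequality, $\langle|Z_2|\rangle_<\le CN$. Since $\gamma/\nu>3/2$, we have $N/M=o(M/\sqrt N)$. Hence

$$\langle I_\lambda W\rangle=\frac{TM}{\sqrt N}\Big[\langle a^4/\varrho^3\rangle_<+o(1)\Big].$$

Equation (6) gives $\langle|b|\rangle_<\le C$. Hölder's inequality and (S2) then yield

$$\Big\langle\frac{a^4}{\varrho^3}\Big\rangle_<\ge\frac{\langle|a|\rangle_<^4}{\langle\varrho\rangle_<^3}\ge\frac{\langle|a|\rangle_<^4}{(\langle|a|\rangle_<+C)^3}\ge c.$$

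We conclude that

$$\langle I_\lambda W\rangle^2\ge cL^{\gamma/\nu}.\tag{18}$$

### B. Newtonian Dynamics

Our first result is the following. *Under (S1)–(S4),*

$$\zeta\,\lambda_k\ge c\,L^{2+(\gamma-\alpha)/\nu}/\ln^2L,\tag{19}$$

$$\eta\,\lambda_k\ge c\,L^{\gamma/\nu-1}/\ln^2L,\tag{20}$$

$$\lambda\,(\eta_k+L^{-\gamma/\nu}\lambda_k)\ge c\,L^{\gamma/\nu-1}/\ln^2L.\tag{21}$$

*These hold for Newton's equations, and for any other stationary, mean-square continuous dynamics with the same equilibrium distribution.*

To see this, apply the Lipschitz bounds on $Q$ and $W$ along each trajectory. They give

$$\mathcal D[Q]\le\mathcal D[q],\qquad\mathcal D[W]\le\frac{\mathcal D[q]}{M^2}+\frac{\mathcal D[g]}N\le\frac C{L^2}\big(L^{-\gamma/\nu}\lambda_k+\eta_k\big).$$

By (S1), each current has norm at most $CN$. Also $\|Q\|\le CM$ and $\|W\|\le\|b\|\le C$. By Eqs. (15) and (18), the pairs $(I_\zeta,Q)$, $(I_\eta,Q)$ and $(I_\lambda,W)$ therefore all have $r\ge L^{-C}$. Inserting them in Eq. (12) and using Eq. (11) gives Eqs. (19), (20) and (21), respectively.

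By (S2), $\tau$ is comparable to $L^{2+\gamma/\nu}/\lambda_k$. Equations (19) and (20) can thus be written

$$\zeta\ge\frac{c\,\tau L^{-\alpha/\nu}}{\ln^2L},\qquad\eta\ge\frac{c\,\tau L^{-3}}{\ln^2L}.\tag{22}$$

In terms of the thermal diffusivity $D=1/(k^2\tau)$, the second bound is a Stokes-Einstein inequality, $D\eta L\ge c/\ln^2L$.

Suppose now that the coefficients follow Eq. (3) with $\xi\sim L$. Then

$$x_\zeta\ge z-\alpha/\nu,\qquad x_\eta\ge z-3,\qquad x_\lambda+x_\eta\ge\gamma/\nu-1.\tag{23}$$

In the last relation we have assigned the same exponent to $\lambda$ and $\lambda_k$, as dynamic scaling does. Model H predicts equality throughout. If it is correct, none of the powers of $L$ in Eqs. (19)–(21) can be improved.

The coefficient $\lambda_k$ can be eliminated. *For Newton's equations, (S1)–(S4) imply*

$$\zeta\ge c\,L^{1+\gamma/(2\nu)-\alpha/\nu}/\ln^2L,\tag{24}$$

$$\lambda\ge\frac{c\,L^{\gamma/\nu-1}}{\big(\eta_k+L^{1-\gamma/(2\nu)}\big)\ln^2L}.\tag{25}$$

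For the proof, put $j=\dot q/k$. From $\dot e_i=\frac12\sum_l\mathbf F_{il}\cdot(\mathbf v_i+\mathbf v_l)$ we get

$$kj=\sum_i\mathbf v_i\cdot\Big[(e_i-h)\nabla\phi_i+\tfrac12\sum_l(\phi_i-\phi_l)\mathbf F_{il}\Big].$$

Both $j$ and $I_\lambda$ are odd cubic polynomials in the velocities. Expanding $\phi_i-\phi_l$ over the range of the force gives

$$\frac{\partial j}{\partial\mathbf v_i}=-\sin(\mathbf k\cdot\mathbf r_i)\,\Theta_i\hat{\mathbf k}+O(k\omega_i),\qquad\frac{\partial I_\lambda}{\partial\mathbf v_i}=\Theta_i\hat{\mathbf z},\tag{26}$$

where the remainder depends only on positions. By Eq. (6) and (S1),

$$\|j\|^2+\|I_\lambda\|^2\le CV.\tag{27}$$

Now $\|q(t)-q(0)\|$ is at most $2\|q\|$ and also at most $tk\|j\|$. Hence $\mathcal D[q]\le k\|q\|\|j\|$, that is, $\lambda_k\le CL^{1+\gamma/(2\nu)}$. Substituting in Eqs. (19) and (21) proves Eqs. (24) and (25).

The exponent in Eq. (24) is $1.807$. Static criticality alone therefore forces a power-law divergence of the bulk viscosity.

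In Eq. (25), $1-\gamma/(2\nu)\simeq0.018$, so $\lambda$ and $\eta_k$ cannot both stay bounded. If $\eta_k=O(L^{0.069})$, as experiment suggests [10], then $x_\lambda\ge0.894$.

### C. Dynamics with Weak Collisions

Equation (24) falls short of the predicted exponent because our bound on $\lambda_k$ allows heat to move ballistically. An arbitrarily small amount of randomness excludes this.

Divide the box into nested grids of cubes with sides $\ell_n=2^{-n}L$, for $0\le n\le n_*$, where $1\le\ell_{n_*}<2$. Each cube $B$ of level $n$ undergoes collisions at independent Poisson times, with rate

$$\kappa_n=\frac{\vartheta}{\ell_n^2\ln^2(2\ell_n)},\qquad0<\vartheta\le1.\tag{28}$$

A collision replaces $\mathbf v_i$ by $2\mathbf u_B-\mathbf v_i$ for all $i\in B$, where $\mathbf u_B$ is the mean velocity in $B$. Between collisions the motion is Newtonian.

This is a multiscale variant of the Malevanets-Kapral rule [20]. It conserves the momentum and energy of the cube and preserves the microcanonical distribution, so the statics are unchanged. Large cubes collide so rarely that the direct collisional transfer of heat and momentum is only a background of order $\vartheta$; see Eq. (35).

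Define the zero-frequency bulk viscosity by

$$\zeta_0=\liminf_{s\downarrow0}\frac1{TV}\int_0^\infty e^{-st}\langle I_\zeta(t)I_\zeta(0)\rangle\,dt.$$

This is the ordinary GK integral whenever that integral converges. It involves no supremum over time.

Our second result is as follows. *Under (S1)–(S5), with constants independent of $\vartheta$,*

$$\zeta_0\ge c\,\vartheta\,L^{3-\alpha/\nu}/\ln^2L,\tag{29}$$

$$\lambda+\lambda_k\le C\vartheta^{-1}L^{\gamma/\nu-1}\ln^2L,\tag{30}$$

$$\tau\ge c\,\vartheta\,L^3/\ln^2L.\tag{31}$$

The derivation uses resolvent and martingale methods developed for lattice gases and noisy oscillator chains [21–23]. The ingredient specific to the critical fluid is the estimate (33) below.

Let $R_B$ be the operator that composes a function with the collision in $B$. At fixed positions, a collision reverses the subspace of velocities relative to $\mathbf u_B$. For two cubes these subspaces are nested or orthogonal. The $R_B$ are therefore commuting symmetric involutions.

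The generator is $\mathcal A+\mathcal S$, where $\mathcal A$ is the antisymmetric Liouville operator and

$$\mathcal S=\sum_n\kappa_n\sum_{B\text{ of level }n}(R_B-1)$$

is bounded and symmetric. As before, $j=\mathcal Aq/k$. Put $\mathcal E(\psi)=-\langle\psi\,\mathcal S\psi\rangle$. Let $\|f\|_{-1}$ be the smallest constant such that $|\langle f\psi\rangle|\le\|f\|_{-1}\mathcal E(\psi)^{1/2}$ for all $\psi$.

We first decompose this norm by length scale. Let $R_n$ be the product of all $R_B$ of level $n$. Define the commuting projections $\Pi_n=(1+R_n)/2$, with $\Pi_{n_*+1}=1$. Commuting involutions satisfy $\sum_B(1-R_B)\ge1-\prod_BR_B$, so

$$\mathcal E(\psi)\ge2\sum_n\kappa_n\|(1-\Pi_n)\psi\|^2.$$

Because the total momentum is zero, $R_0$ reverses all velocities. A function $f$ that is odd in the velocities thus has $\Pi_0f=0$, and

$$f=\sum_{n=0}^{n_*}(1-\Pi_n)\Pi_{n+1}\cdots\Pi_{n_*+1}f.$$

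The Cauchy-Schwarz inequality now gives

$$\|f\|_{-1}^2\le\sum_{n=0}^{n_*}\frac{\|\Pi_{n+1}f\|^2}{2\kappa_n}.\tag{32}$$

We claim that the three odd functions $f=I_\lambda$, $j$ and $Q'j$ satisfy

$$\|\Pi_nf\|^2\le CV\ell_n^{\gamma/\nu-3},\qquad1\le n\le n_*+1.\tag{33}$$

For $n=n_*+1$ this is Eq. (27). Let $n\le n_*$, and first take $f=I_\lambda$ or $j$. Write $X$ for the velocity gradient of $f$. Let $\mathsf P$ be the orthogonal projection that replaces each particle's vector by the mean over its cube, and put $u=\mathsf Pv$. The level-$n$ collisions act as $v\to(2\mathsf P-1)v$, and $X$ is even in $v$. Hence

$$\nabla_v\Pi_nf=\mathsf PX(v)+\tfrac12(2\mathsf P-1)\big[X(v-2u)-X(v)\big].$$

For the first term, $|\mathsf PX|^2=\sum_BN_B^{-1}|\sum_{i\in B}X_i|^2$. By Eq. (26), (S5) and (S1), its mean is at most $CV\ell_n^{\gamma/\nu-3}+Ck^2V$.

For the second term, $2\mathsf P-1$ is orthogonal, and Eq. (26) gives

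$$|X_i(v-2u)-X_i(v)|\le C|\mathbf u_B|(|\mathbf v_i|+|\mathbf u_B|),\qquad i\in B.$$

Equations (6) and (7) give $\mathbb E_v|\mathbf u_B|^4\le CN_B^{-2}$ and $\mathbb E_v|\mathbf v_i|^4\le C$. Each cube therefore contributes at most $C$ to the mean square, for a total of $CV\ell_n^{-3}$.

Since $1<\gamma/\nu<3$, both $k^2$ and $\ell_n^{-3}$ are at most $C\ell_n^{\gamma/\nu-3}$. Applying Eq. (6) to the odd function $\Pi_nf$ proves Eq. (33) for $I_\lambda$ and $j$.

For the third function, write

$$\Pi_n(Q'j)=Q'\,\Pi_nj+\tfrac12(R_nQ'-Q')\,R_nj.$$

The first term is already controlled. The second has norm at most $\|j\,\delta q\|/M$, where $\delta q=R_nq-q$. This quadratic polynomial has zero velocity average, and its gradient has length at most $C\sqrt N$. Equations (6) and (7) then give $\mathbb E_v(j\,\delta q)^2\le CN\,\mathbb E_vj^2$. The squared norm of the second term is thus at most

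$$CNV/M^2\le CVL^{-\gamma/\nu}\le CV\ell_n^{\gamma/\nu-3},$$

where we used $\gamma/\nu>3/2$. This completes the proof of Eq. (33).

The sum in Eq. (32) is now bounded by a geometric series dominated by the largest scale. For all three functions,

$$\|f\|_{-1}^2\le C\vartheta^{-1}VL^{\gamma/\nu-1}\ln^2L.\tag{34}$$

Next we bound the direct effect of the collisions. With $\bar\phi_B$ the mean of $\phi_i$ over $B$,

$$R_Bq-q=-2\mathbf u_B\cdot\sum_{i\in B}(\phi_i-\bar\phi_B)\mathbf v_i,\qquad R_Bg-g=-2\sum_{i\in B}(\phi_i-\bar\phi_B)v_i^z.$$

Since $|\phi_i-\bar\phi_B|\le Ck\ell_n$, Eqs. (6) and (7) bound their mean squares by $Ck^2\ell_n^2$ and $Ck^2\ell_n^2\langle N_B\rangle$. Summing over cubes and using $\sum_n\kappa_n\ell_n^2\le C\vartheta$, we obtain

$$\mathcal E(Q)\le\mathcal E(q)\le C\vartheta k^2V,\qquad\mathcal E(g)\le C\vartheta k^2V.\tag{35}$$

To prove Eq. (29), let $\psi=(s-\mathcal A-\mathcal S)^{-1}I_\zeta$. The Laplace transform defining $\zeta_0$ equals

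$$\Gamma(s)=\langle I_\zeta\psi\rangle=s\|\psi\|^2+\mathcal E(\psi).$$

We have $\langle I_\zeta Q\rangle=s\langle\psi Q\rangle-\langle\psi\,\mathcal SQ\rangle+\langle\psi\,\mathcal AQ\rangle$ and $\mathcal AQ=kQ'j$. Therefore

$$|\langle I_\zeta Q\rangle|\le\Gamma(s)^{1/2}\Big[\sqrt s\,\|Q\|+\mathcal E(Q)^{1/2}+k\|Q'j\|_{-1}\Big].$$

As $s\to0$, Eqs. (34) and (35) bound the square of the bracket by $C\vartheta^{-1}M^2L^{-3}\ln^2L$. With Eq. (15), this gives Eq. (29).

To prove Eq. (30), take $\psi$ in the domain of $\mathcal A$ and consider

$$\psi(t)-\psi(0)-\int_0^t(\mathcal S+\mathcal A)\psi\,ds,\qquad\psi(0)-\psi(t)-\int_0^t(\mathcal S-\mathcal A)\psi\,ds.$$

These are the Dynkin martingales of the process and of its time reversal, and each has mean square $2t\,\mathcal E(\psi)$ [23]. Adding them gives $\mathcal K[\mathcal S\psi]\le\mathcal E(\psi)$. This extends to all square-integrable $\psi$, because $\mathcal S$ is bounded.

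The spectrum of $\mathcal S$ is finite. Any $f$ with $\|f\|_{-1}<\infty$ can therefore be written as $\mathcal S\psi$ with $\mathcal E(\psi)=\|f\|_{-1}^2$, so that $\mathcal K[f]\le\|f\|_{-1}^2$. Subtracting the two martingales for $\psi=q$ gives

$$\mathcal D[q]\le2k^2\mathcal K[j]+2\mathcal E(q).$$

Equations (34) and (35) now yield Eq. (30). Equation (31) follows from it and (S2).

For any fixed $\vartheta>0$, however small, we have shown that

$$x_\zeta\ge3-\alpha/\nu\simeq2.825,\qquad x_\lambda\le\gamma/\nu-1\simeq0.964,\qquad z\ge3.\tag{36}$$

The same exponent bounds hold if the collisions are switched off as $\vartheta=1/\ln L$. These numbers are the ones given by the Kawasaki approximation [3], which neglects the shear anomaly. Here they are bounds obtained without that approximation.

Equation (21) also applies to this dynamics. Combined with Eq. (30), it bounds the conductivity from both sides at fixed $\vartheta$:

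$$\frac{c\,L^{\gamma/\nu-1}}{(1+\eta_k)\ln^2L}\le\lambda\le\frac C\vartheta\,L^{\gamma/\nu-1}\ln^2L.\tag{37}$$

Apart from logarithms, the two sides differ only by the growth of the shear viscosity.

## IV. Summary

We have derived finite-size bounds on critical transport in the LJ fluid from static scaling alone. For the Newtonian dynamics simulated in Ref. [6], the model H relations hold as the inequalities (19)–(21), and the bulk viscosity diverges with exponent at least $1.807$.

With arbitrarily weak conservative collisions, the bound rises to $2.825$, within 2.5% of the predicted $2.89$. If the collisions leave the universality class unchanged, as expected, this excludes the lower part of the range $2.75$–$3.04$ allowed by the 5% agreement of Ref. [6]. Likewise, $z\ge3$ excludes the lower part of the interval $3.013(58)$ of Ref. [8].

The results have the following limits.

- Conditions (S1)–(S5) are assumed. They can be tested by Monte Carlo sampling, without any dynamics.
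- The bounds concern fixed energy and the regime $L\lesssim\xi$. The limit $L\to\infty$ at fixed $\epsilon$ is not treated.
- Except for Eq. (29), the lower bounds on transport coefficients concern the suprema in Eq. (10). These exceed the GK plateau if the time-averaged integral overshoots.
- We have no upper bound on either viscosity. The equalities in Eq. (4), and Eq. (36) for purely Newtonian motion, remain unproved.
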